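\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{The Lowest Eigenvalue of a Directed Network\\ and the Schur--Siegel--Smyth Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider agents or neurons that inhibit each other along the arcs of a
regular directed graph. How strong can the inhibition be if the state in which
all of them are active is to remain stable? The answer is $1/a$, where $-a$ is
the least real part of an eigenvalue of the graph. An undirected graph with an
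edge always has $a\ge 1$. We determine how small $a$ can be for directed graphs.

Among loopless digraphs with $n$ vertices and all out-degrees equal to $d$, the
minimum of $a$ is $\Theta(1/d+d/n)$, for all $n$ and $d$. When $n$ is
unrestricted, we also find the leading constant: the infimum is
$(\Lambda+o(1))/d$, where $\Lambda$ is the constant of the Schur--Siegel--Smyth
trace problem for totally positive algebraic integers. For loopless
multidigraphs on $n$ vertices that contain a cycle, the infimum is
$(1+o(1))\sqrt{\Lambda/n}$.

As a consequence, we determine the range of parameters in which the target-free
clique conjecture for combinatorial threshold-linear networks holds for graphs
of uniform in-degree. The threshold has order exactly $\sqrt n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In many networked systems, the activity of one unit discourages the activity of
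its neighbors. When this effect is weak, neighbors can be active side by side.
When it is strong, one expects every stable state to be specialized, with no
active unit suppressing another. Two standard models have this form.

\begin{enumerate}
\item In a game of local public goods, each agent lowers her effort in
proportion to the efforts of her neighbors. For undirected networks,
Bramoull\'e, Kranton and D'Amours~\cite{BKD} showed that stability is governed
by the lowest eigenvalue of the graph of active agents.
\item In a combinatorial threshold-linear network (CTLN)~\cite{MDIC}, every
neuron inhibits every other. The strength is $1-\varepsilon$ along the arcs of a
digraph and $1+\delta$ along its non-arcs. The \emph{target-free clique
conjecture} \cite{MDIC,CGM24} predicted that the active neurons of a stable fixed
point always form a clique.
\end{enumerate}

For undirected graphs, the expectation is correct for a simple reason: a graph
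with an edge has an eigenvalue at most $-1$. No such bound holds for digraphs,
whose eigenvalues can crowd toward the imaginary axis. Moreover, the target-free
clique conjecture was recently shown to fail for some parameters, and to hold
when $q=\delta(1-\varepsilon)/\varepsilon$ is large compared with the number $n$
of neurons~\cite{Geneson}. The question has thus become where the threshold
lies. The bounds in the literature are $\Omega(\log^2 n)$ from
below~\cite{Superlog} and $n-2$ from above~\cite{Geneson}.

We answer this question for graphs of \emph{uniform in-degree}, a basic class in
the theory of CTLNs. Such a graph always has a fixed point at which all neurons
are equally active. Curto, Geneson and Morrison~\cite{CGM19} proved that this
fixed point is unstable when the in-degree is less than $n/2$, and stable for a
clique. The conjecture predicts instability for all in-degrees in between.

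For this class, both models lead to the same extremal problem. For a digraph
$H$, let
\[
a(H)\;=\;-\min\{\re\mu : \mu \text{ is an eigenvalue of } H\}.
\]
Let $a(n,d)$ be the minimum of $a(H)$ over loopless digraphs on $n$ vertices in
which every out-degree is $d$, and let $a(d)=\inf_n a(n,d)$. How small are these
quantities?

\subsection{Our Contribution}

\paragraph{The order of magnitude}
We prove that $a(n,d)=\Theta(1/d+d/n)$ for all $1\le d<n$
(Theorem~\ref{thm:order}). The smallest value, of order $n^{-1/2}$, occurs when
$d$ is about $\sqrt n$. Up to a constant factor, no digraph with a cycle does
better, regular or not. The lower bounds are short moment computations. The work
lies in the construction, which spreads the negative trace $-d$ almost evenly
over a constant fraction of the available eigenvalues.

\paragraph{The sharp constant}
An algebraic integer is \emph{totally positive} if all of its conjugates are
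positive reals. The Schur--Siegel--Smyth constant $\Lambda$ is the least number
such that, for every $\eta>0$, infinitely many totally positive algebraic
integers have conjugates of mean less than $\Lambda+\eta$. It is known that
$1.802<\Lambda<1.899$ \cite{OSS,Smith}. We prove that
\[
\lim_{d\to\infty} d\cdot a(d)\;=\;\Lambda
\]
(Theorem~\ref{thm:constant}). If parallel arcs are allowed, the same argument
gives the sharp constant in terms of $n$. This characterizes $\Lambda$ purely in
terms of digraphs.

\paragraph{Stable states}
Consider CTLNs on $n$ neurons in which every neuron misses exactly $d\ge1$
incoming arcs. The all-active fixed point can be stable for $1+\delta/\varepsilon$
up to order $\min(d,n/d)$, and no further. With $n$ unrestricted, the threshold is
$(1+o(1))\,d/\Lambda$ (Corollary~\ref{cor:ctln}). In particular, the threshold
in $q$ for graphs of uniform in-degree is $\Theta(\sqrt n)$. We do not determine
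the threshold for arbitrary graphs; for those, our results give only the lower
bound $\Omega(\sqrt n)$.

\subsection*{Related Work}

Curto, Geneson and Morrison~\cite{CGM24} proved the target-free clique conjecture
for several classes of graphs, and for all graphs when $q>n^2-n-1$.
Geneson~\cite{Geneson} found a counterexample with six neurons and improved the
general bound to $n-2$. Liu~\cite{Liu} showed that the threshold tends to
infinity, and asked whether it is $\Omega(\log n)$, $\Omega(\sqrt n)$ or
$\Theta(n)$. The bound $\Omega(\log^2 n)$ of \cite{Superlog} comes from a serial
cascade. Our construction also connects blocks in series, but has an exactly
computable spectrum.

Our problem is an instance of the inverse eigenvalue problem for nonnegative
matrices. Comparing the first two moments of the spectrum goes back to Loewy and
London~\cite{LL} and Johnson~\cite{Johnson}. Boyle and Handelman~\cite{BH}
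characterized the nonzero spectra of primitive matrices, and Kim, Ormes and
Roush~\cite{KOR} did so over the integers. These theorems allow arbitrarily many
additional zero eigenvalues, whereas Theorem~\ref{thm:order} needs a matrix of
the right size up to a constant factor. Laffey and \v{S}migoc~\cite{LS} used
companion matrices to realize spectra whose non-Perron eigenvalues lie in the
left half-plane. Lemma~\ref{lem:realize} below is a graph version of their
trace-zero case.

The trace problem originates with Schur~\cite{Schur}, whose discriminant argument
we use. Smyth~\cite{Smyth} introduced lower bounds by auxiliary polynomials, and
Smith~\cite{Smith} proved that this method is optimal. Our sharp lower bound
relies on Smith's theorem. For the upper bound, we round a real polynomial to an
integer one. Correcting the leading coefficients by Chebyshev polynomials is due
to Robinson~\cite{Robinson}, and correcting the others within a lattice of small
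integer polynomials follows Smith. We need more than a limiting distribution of
the roots, since all of them must lie in a strip of width $o(1/d)$. We therefore
give the rounding argument in full.

\section{Models and Preliminaries}\label{sec:models}

Digraphs have no loops and no parallel arcs; cycles of length two are allowed.
A \emph{multidigraph} may have parallel arcs, but still no loops. We call a
digraph \emph{$d$-regular} if every out-degree is $d$. We write $N$ for the
adjacency matrix and $\rho$ for the spectral radius. Thus $\rho>0$ exactly when
there is a cycle, and $\rho=d$ in the $d$-regular case. The all-ones vector and
matrix are $\one$ and $J$.

\subsection{Two models of inhibition}

In the public goods game on a $d$-regular digraph $H$, the best response of agent
$i$ is $[1-\kappa\sum_j N_{ij}x_j]_+$, where $\kappa>0$. The efforts
$x=\one/(1+\kappa d)$ form an equilibrium. The continuous best-response dynamics
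has Jacobian $-(I+\kappa N)$ there. Hence the equilibrium is linearly stable if
and only if $\kappa\, a(H)<1$.

The CTLN of a digraph $G$, with parameters $0<\varepsilon<1$ and
$\delta,\theta>0$, is the system
\[
\dot x=-x+[Wx+\theta\one]_+,\qquad
W_{ij}=\begin{cases}0& \text{if } i=j,\\ -1+\varepsilon&\text{if } j\to i \text{ in } G,\\
-1-\delta&\text{otherwise.}\end{cases}
\]
The parameters are called \emph{legal} if $q=\delta(1-\varepsilon)/\varepsilon>1$.
We call a fixed point with all coordinates positive \emph{stable} if every
eigenvalue of $I-W$ has positive real part. Let $H$ have an arc from $i$ to
$j\ne i$ whenever $j\to i$ is missing from $G$. Then $G$ has uniform in-degree
$n-1-d$ exactly when $H$ is $d$-regular.

\begin{lemma}\label{lem:ctln}
If $H$ is $d$-regular with $d\ge1$, then the CTLN has a fixed point that is a
positive multiple of $\one$. It is stable if and only if
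$(1+\delta/\varepsilon)\,a(H)<1$.
\end{lemma}

\begin{proof}
We have $I-W=\varepsilon I+(\varepsilon+\delta)N+(1-\varepsilon)J$. The vector
$\one$ is an eigenvector with a positive eigenvalue, which gives the fixed point.
On the quotient by $\one$, the matrix $J$ acts as zero. The remaining eigenvalues
are therefore $\varepsilon+(\varepsilon+\delta)\mu$, where $\mu$ runs over the
spectrum of $N$ with one copy of $d$ removed.
\end{proof}

The literature on CTLNs assumes nondegeneracy: the principal minors of $I-W$ are
nonzero, and remain so when a column is replaced by $\one$. These determinants are
polynomials in $(\varepsilon,\delta)$ that equal $1$ at $(1,-1)$. For each graph,
the assumption therefore excludes only a null set of parameters, and does not
affect any threshold below.

\subsection{Moments of the spectrum}

\begin{lemma}\label{lem:moments}
Let $H$ be a multidigraph with a cycle, and write $a=a(H)$. Let $m_-$ be the
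number of eigenvalues with negative real part, and let $P$ be the sum of the
positive real parts. Then
\[
\rho\le P\le m_-a,\qquad \sum_\mu|\re\mu|=2P,\qquad
\sum_\mu(\im\mu)^2\le\sum_\mu(\re\mu)^2\le(\rho+a)P .
\]
\end{lemma}

\begin{proof}
The number $\rho$ is an eigenvalue. Since $\tr N=0$, the negative real parts sum
to $-P$. This proves the first two claims. Next,
$\sum(\re\mu)^2-\sum(\im\mu)^2=\tr N^2\ge0$. Finally, every real part lies in
$[-a,\rho]$.
\end{proof}

\subsection{From paths to spectra}

For a vertex $v$ of an acyclic digraph, the \emph{path polynomial} of $v$ is
$\sum_kF_ku^k$, where $F_k$ counts the paths with $k$ arcs that start at $v$. In
particular, $F_0=1$. Both of our constructions use the following device.

\begin{lemma}\label{lem:reset}
Let $D$ be an acyclic digraph with all out-degrees at most $d$. Suppose that a
vertex $r$, the root, has in-degree $0$, out-degree $d$ and path polynomial $F$.
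Then there is a $d$-regular digraph on $|D|+d-1$ vertices with
\[
\det(I-uN)=(1-du)F(u).
\]
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $D$, and let $b=d\one-A\one$. Then
$0\le b_v\le d$ and $b_r=0$. Replace $r$ by $d$ copies, each with the
out-neighbors of $r$. Join every other vertex $v$ to $b_v$ distinct copies. The
result is a $d$-regular digraph.

The copies have identical rows in $N$. Merging them preserves $\det(I-uN)$, by the
identity $\det(I-XY)=\det(I-YX)$, and yields the matrix $A+be_r^{\mathsf T}$. Since
$A$ is nilpotent and $F=e_r^{\mathsf T}(I-uA)^{-1}\one$, the determinant equals
\[
1-u\,e_r^{\mathsf T}(I-uA)^{-1}b\;=\;1-duF+(F-1)\;=\;(1-du)F .\qedhere
\]
\end{proof}

Adding a vertex with $d$ outgoing arcs and no incoming arc preserves
$d$-regularity and adds the eigenvalue $0$. Hence $a(n,d)$ is non-increasing in $n$.

\section{The Order of Magnitude}\label{sec:order}

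In this section, we prove the following theorem.

\begin{theorem}\label{thm:order}
For all $1\le d<n$,
\[
\max\Big(\frac1{2d+1},\,\frac d{n-1}\Big)\;\le\; a(n,d)\;\le\;
96\,\max\Big(\frac1d,\,\frac dn\Big).
\]
Moreover, every multidigraph $H$ on $n$ vertices with a cycle has
$a(H)\ge1/\sqrt{2(n-1)}$.
\end{theorem}

The last bound is attained by the directed triangle. Taking $d$ close to
$\sqrt n$ shows that it has the right order for every $n$.

Two constraints compete. The eigenvalue $d$ must be offset by negative real parts,
so if $a$ is small, there are many nonzero eigenvalues. But their product is a
nonzero integer, so they cannot all be small, while the second moment limits their
total size. Proposition~\ref{prop:lower} turns this into the lower bounds. For the
upper bound, Lemma~\ref{lem:block} builds a block that spreads one unit of trace
over $\ell$ roots, and Lemma~\ref{lem:series} combines $d$ such blocks.

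\begin{proposition}\label{prop:lower}
The lower bounds in Theorem~\ref{thm:order} hold.
\end{proposition}

\begin{proof}
Let $m\le n$ be the number of nonzero eigenvalues, so that $m_-\le m-1$. Their
product is a nonzero integer. By the AM--GM inequality and Lemma~\ref{lem:moments},
\[
m\;\le\;\sum_\mu|\mu|^2\;\le\;2(\rho+a)(m-1)a,\qquad \rho\le(m-1)a .
\]
If $\rho=d$, the second inequality gives $a\ge d/(n-1)$. The first gives
$a(d+a)>1/2$, and hence $a>1/(2d+1)$. In general, substituting the second
inequality into the first gives $1\le2(m-1)a^2$.
\end{proof}

\begin{lemma}\label{lem:block}
For every $\ell\ge1$, there is an acyclic digraph with at most $5\ell$ vertices,
out-degrees at most $4\ell$, and a distinguished entry vertex with the following
property. If $E$ is the path polynomial of the entry and $B=1+uE$, then every zero
$u$ of $B$ satisfies $|\re(1/u)|\le4/\ell$.
\end{lemma}

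\begin{proof}
Take vertices $h_1,\dots,h_\ell$, and sets $V_0,\dots,V_{\ell-2}$ of four vertices
each. Join $h_j$ to every vertex of $V_i$ for all $i\le j-2$. For $j\ge1$, join
every vertex of $V_j$ to $h_j$. The entry is $h_\ell$. Define
\[
B_0=1,\qquad B_j=1+u+4u^2\sum_{i\le j-2}B_i\quad(j\ge1).
\]
A vertex of $V_j$ has path polynomial $B_j$, and $B=B_\ell$.

The polynomials $Q_j(z)=z^jB_j(1/z)$ satisfy $Q_0=1$, $Q_1=z+1$ and
$Q_j=zQ_{j-1}+4Q_{j-2}$. Write $z=2(\zeta-1/\zeta)$ with $|\zeta|\ge1$. By induction,
\[
2(\zeta+1/\zeta)\,Q_j(z)=(2\zeta+1)(2\zeta)^j-(1-2/\zeta)(-2/\zeta)^j .
\]
If $Q_\ell(z)=0$, then $|\zeta|^{2\ell}=|1-2/\zeta|/|2\zeta+1|\le3$, so
$|\zeta|\le1+1/\ell$. It follows that
$|\re z|\le2(|\zeta|-1/|\zeta|)\le4/\ell$.
\end{proof}

\begin{lemma}\label{lem:series}
If $d\ge12\ell$, then $a(8\ell d,d)\le4/\ell$.
\end{lemma}

\begin{proof}
Take a root and $d$ copies of the block from Lemma~\ref{lem:block}, numbered
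$1,\dots,d$. Join the root to all $d$ entries. Join every vertex of block $i$ to
the entry of block $j$, for all $j>i$. A path from the root visits some subset of
the blocks in increasing order, and each visited block contributes the factor
$uE$. Thus, the root has path polynomial $B^d$.

Put $k=4\ell$. A vertex of block $i$ has out-degree at most $d-i+k$, which can
exceed $d$ only in the first $k$ blocks. We repair this in two steps, neither of
which changes the path polynomial of the root.

First, make a duplicate of the subgraph induced by the last $k$ blocks. Redirect
the root's arcs to these blocks so that they lead to the duplicate. A path that
enters the last $k$ blocks never leaves them, so the path counts are unchanged.

The duplicate is isomorphic to the subgraph induced by the first $k$ blocks, and
both are entered only from the root. Hence each vertex $v$ in the first $k$ blocks
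has a partner $v'$ in the duplicate that is reached from the root by the same
number of paths of each length. In the second step, we take the $k$ arcs from $v$
to the entries of blocks $k+1,\dots,2k$, and let them start at $v'$ instead. Again,
the path counts are unchanged.

The digraph is still acyclic, since we may order the duplicate before all original
blocks. Now $v$ has out-degree less than $d$, and $v'$ has out-degree at most
$3k\le d$. Lemma~\ref{lem:reset} gives a $d$-regular digraph with
$\det(I-uN)=(1-du)B(u)^d$ and at most $d+5\ell(d+k)\le8\ell d$ vertices. Its
nonzero eigenvalues are $d$ and the reciprocals of the zeros of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Only the upper bound remains. Let $x=\min(d/12,\,n/(8d))$. It suffices to show that
$a(n,d)\le8/x$. If $x\ge1$, apply Lemma~\ref{lem:series} with
$\ell=\lfloor x\rfloor\ge x/2$. If $x<1$, use the complete digraph on $d+1$
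vertices, which has $a=1$.
\end{proof}

\section{The Sharp Constant}\label{sec:constant}

We now identify the leading constant. Let $a^*(n)$ be the infimum of $a(H)$ over
multidigraphs on $n$ vertices that contain a cycle.

\begin{theorem}\label{thm:constant}
Every multidigraph $H$ of spectral radius $\rho$ has $a(H)\ge(\Lambda-o(1))/\rho$
as $\rho\to\infty$. Moreover,
\[
\lim_{d\to\infty}d\cdot a(d)=\Lambda
\qquad\text{and}\qquad
\lim_{n\to\infty}n\cdot a^*(n)^2=\Lambda .
\]
\end{theorem}

To see why $\Lambda$ appears, observe that when $a$ is small, a typical eigenvalue
$\mu$ with negative real part is nearly imaginary. Then $-\mu^2$ is nearly a
positive real. In Proposition~\ref{prop:lower}, we bounded the mean of such numbers
from below by $1$; the correct bound is $\Lambda$.
Lemma~\ref{lem:sharp-lower} makes this precise. For the converse,
Proposition~\ref{prop:poly} constructs integer polynomials whose roots have almost
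equal real parts, and Lemma~\ref{lem:realize} turns them into digraphs.

\subsection{The lower bound}

We use the following theorem of Smith, which says that Smyth's method is optimal.

\begin{theorem}[Smith~\cite{Smith}]\label{thm:smith}
For every $\lambda\in(0,\Lambda)$, there are finitely many nonzero polynomials
$Q_k\in\mathbb Z[x]$ and reals $c_k>0$ such that
$x\ge\lambda+\sum_kc_k\log|Q_k(x)|$ for all $x\ge0$.
\end{theorem}

\begin{lemma}\label{lem:sharp-lower}
For every $\lambda\in(0,\Lambda)$, there are $C,a_0>0$ with the following property.
If $H$ is a multidigraph with a cycle and $a=a(H)<a_0$, then
$(\rho+a+2C)\,a\ge\lambda$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:smith} to a number strictly between $\lambda$ and $\Lambda$,
and define
\[
\Phi(z)=\lambda+\sum_kc_k\log|Q_k(-z^2)|-(\im z)^2 .
\]
This function is upper semicontinuous, and negative on the imaginary axis. Outside
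a large disc, $\Phi(z)\le|\re z|$, because the sum grows only logarithmically. On
the closed disc, $\Phi$ is bounded above, and is negative in a neighborhood of the
axis. Hence there is a $C$ with $\Phi(z)\le C|\re z|$ for all $z$.

Let $Q(z)=\prod_kQ_k(-z^2)$, and choose $a_0>0$ so that $Q$ has no root with real
part in $(-a_0,0)$. Remove from the characteristic polynomial of $H$ all irreducible
factors that divide $Q$. What remains is a monic integer polynomial, of some degree
$m$. Since $a<a_0$, its roots include all eigenvalues with negative real part, so
$m\ge m_-\ge1$. Its resultant with each $Q_k(-z^2)$ is a nonzero integer. Thus, the
sum of $\log|Q_k(-\mu^2)|$ over its roots is nonnegative.

Sum the inequality $\Phi(\mu)\le C|\re\mu|$ over these roots. By
Lemma~\ref{lem:moments},
\[
\lambda m\;\le\;\sum_\mu(\im\mu)^2+C\sum_\mu|\re\mu|
\;\le\;(\rho+a+2C)P\;\le\;(\rho+a+2C)\,ma .\qedhere
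\]
\end{proof}

\subsection{Integer polynomials with roots in a thin strip}

\begin{proposition}\label{prop:poly}
Fix $\lambda>\Lambda$. For every sufficiently large integer $d$, and
$m=\lfloor d^2/\lambda\rfloor$, there is an integer polynomial
\[
R(z)=z^m+dz^{m-1}+R_2z^{m-2}+\dots+R_m
\]
with $R_2\le d^2$, all of whose roots satisfy $|\re z+d/m|<\sqrt d/m$.
\end{proposition}

We need two preparations. The first is that conjugate algebraic integers do not
cluster.

\begin{lemma}\label{lem:spread}
Let $0<\omega<1$ and $0<L<e^{-7/\omega^2}$. Let $S$ be a monic integer polynomial
of degree $s\ge1/\omega$ whose roots are distinct imaginary numbers $iy$, with
$\sum y^2\le3s$. Then every interval of length $L$ contains at most $\omega s$ of
the numbers $y$.
\end{lemma}

\begin{proof}
Suppose that an interval contains $g>\omega s$ of them. Then $g\ge2$, so
$g(g-1)>\omega^2s^2/2$. The discriminant of $S$ is a nonzero integer, and
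$\log|y-y'|\le|y|+|y'|$. Therefore,
\[
0\le\sum_{y\ne y'}\log|y-y'|\le-g(g-1)\log(1/L)+2s\sum|y|
<\big(-\tfrac72+2\sqrt3\big)s^2<0,
\]
a contradiction.
\end{proof}

The second preparation concerns Chebyshev polynomials on the imaginary axis. For
$h>0$ and $\re w\ne0$, let $\varphi=\varphi_h(w)$ be the solution of
$\varphi-h^2/\varphi=w$ with $|\varphi|>h$. Put $T^h_0=1$, and
\[
T^h_j(w)=\varphi^j+(-h^2/\varphi)^j\qquad(j\ge1).
\]
This is a monic real polynomial in $w$ of degree $j$, with roots
$2ih\cos\frac{(2r-1)\pi}{2j}$ for $1\le r\le j$. For $j\ge2$, the imaginary parts
of the roots have sum $0$ and sum of squares $2h^2j$. We have
\begin{equation}\label{eq:cheb-upper}
|w|\le|\varphi|+h\qquad\text{and}\qquad|T^h_j(w)|\le2|\varphi|^j .
\end{equation}
Also, $|\re w|\le2(|\varphi|-h)$, so $|\varphi/h|^{2j}\ge1+j|\re w|/h$. It follows that
\begin{equation}\label{eq:cheb-lower}
|T^h_j(w)|\ge\tfrac12|\varphi|^j\qquad\text{whenever } j\,|\re w|\ge h .
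\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
We first fix constants that do not depend on $d$. Choose $\eta\in(0,1)$ with
$\Lambda+76\eta<\lambda$, and let $\omega=\eta/4$. Choose $h>0$ with
$4\sqrt h\le\eta/4$ and $2\sqrt h<e^{-7/\omega^2}$. Then choose an integer $K$ with
$2/K\le\eta/4$ and $\log(1/h)/K\le\eta/4$.

There are infinitely many totally positive algebraic integers whose conjugates have
mean less than $\Lambda+\eta$, and only finitely many of each degree. Let
$A_1,\dots,A_K$ be distinct minimal polynomials of such numbers, each of degree at
least $1/\omega$. Let $S_j(z)=\pm A_j(-z^2)$ be monic, of degree $s_j$. The $S_j$ are
pairwise coprime. The roots of $S_j$ are distinct numbers $iy$, where $y$ runs over a
set $Y_j=-Y_j$, and $\sum_{y\in Y_j}y^2<(\Lambda+\eta)s_j<3s_j$. So
Lemma~\ref{lem:spread} applies to each $S_j$, with $L=2\sqrt h$. Implied constants
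below may depend on all of these choices.

\emph{A real polynomial.} Put
\[
n_j=\Big\lfloor\frac{(1-\eta)m}{Ks_j}\Big\rfloor,\qquad m_0=\sum_jn_js_j,\qquad M=m-m_0,
\]
so that $\eta m\le M\le\eta m+O(1)$. With $w=z+d/m$, define
\[
U(w)=\prod_{j=1}^K\ \prod_{y\in Y_j}T^h_{n_j}(w-iy),\qquad R^*(z)=U(w)\,T^6_M(w).
\]
Then $R^*$ is a monic real polynomial of degree $m$, and all of its roots have real
part $-d/m$. Its coefficient of $z^{m-1}$ is therefore $d$. The squared imaginary
parts of its roots have sum
\[
\Sigma\le(\Lambda+\eta+2h^2)m_0+72M\le(\Lambda+75\eta)m+O(1).
\]
Its coefficient of $z^{m-2}$ is $\binom m2(d/m)^2+\Sigma/2$. Since
$(\Lambda+76\eta)m\le d^2$, this is at most $d^2-1$ for large $d$.

\emph{Rounding.} For $k=2,3,\dots,M$ in turn, add a real multiple of
$U(w)T^6_{M-k}(w)$ to make the coefficient of $z^{m-k}$ an integer. Each multiplier
can be taken in $[-\frac12,\frac12]$. The result is an integer polynomial plus a real
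polynomial of degree less than $m_0$.

By partial fractions, the $m_0$ integer polynomials
\[
G_{t,r}(z)=z^r\prod_{j\ne t}S_j(z)^{n_j}\qquad(1\le t\le K,\ \ 0\le r<n_ts_t)
\]
form a basis of the real polynomials of degree less than $m_0$. Expand the remaining
part in this basis, and round each coordinate to a nearest integer. We obtain an
integer polynomial $R$ with leading terms $z^m+dz^{m-1}$ and with $R_2\le d^2$.

\emph{The roots.} Let $|\re w|\ge\sqrt d/m$. We show that
$|R(z)-R^*(z)|<|R^*(z)|$, which implies $R(z)\ne0$. Since $M$ and all $n_j$ are of
order $m$, the bound \eqref{eq:cheb-lower} applies to every factor of $R^*$ when $d$
is large. Write $X=|\varphi_6(w)|\ge6$. Relative to $|R^*(z)|$, the first stage of
rounding contributes at most
\[
\frac12\sum_{k=2}^M\frac{|T^6_{M-k}(w)|}{|T^6_M(w)|}\;\le\;\sum_{k\ge2}2X^{-k}\;\le\;\frac1{15}.
\]

For the second stage, we bound $|G_{t,r}(z)/R^*(z)|$ factor by factor. We may assume
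that $d/m\le h$.
\begin{enumerate}
\item By \eqref{eq:cheb-upper}, $|z|\le X+7\le X^2$, so $|z|^r\le X^{2m/K}$. Also,
$|T^6_M(w)|\ge X^{\eta m}/2$.
\item The factors of $U$ with $j=t$ have a product of absolute value at least
$2^{-s_t}h^{m/K}$.
\item Let $j\ne t$ and $y\in Y_j$, and write $\varphi=\varphi_h(w-iy)$. By
\eqref{eq:cheb-upper}, $|z-iy|/|\varphi|\le1+2h/|\varphi|$. This is always at most
$3$. If $|\im w-y|>\sqrt h$, then $|\varphi|\ge\sqrt h-h\ge\sqrt h/2$, and it is at
most $e^{4\sqrt h}$. By Lemma~\ref{lem:spread}, this case covers all but $\omega s_j$
elements of $Y_j$. Hence
\[
|S_j(z)|^{n_j}\le2^{s_j}\big(3^\omega e^{4\sqrt h}\big)^{n_js_j}
\prod_{y\in Y_j}|T^h_{n_j}(w-iy)| .
\]
\end{enumerate}
Multiplying these bounds and using our choice of constants, we get
\[
\frac{|G_{t,r}(z)|}{|R^*(z)|}
\le O(1)\cdot\Big(3^\omega e^{4\sqrt h}h^{-1/K}X^{2/K-\eta}\Big)^m
\le O(1)\cdot\Big(\frac{3e^2}{6^3}\Big)^{\eta m/4},
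\]
uniformly in $z$. There are at most $m$ basis polynomials, so the second stage
contributes $o(1)$. This completes the proof.
\end{proof}

\subsection{Realizing the polynomials}

\begin{lemma}\label{lem:realize}
Let $R(z)=\sum_{k=0}^mR_kz^{m-k}$ be a monic integer polynomial whose roots all have
negative real part, with $R_1=d$ and $R_2\le d^2$. Then the roots of $(z-d)R(z)$ form
the nonzero spectrum of a $d$-regular digraph. They also form the spectrum of a
multidigraph on $m+1$ vertices.
\end{lemma}

\begin{proof}
All $R_k$ are positive. The Hurwitz matrix $(R_{2j-i})_{i,j}$ of a monic real
polynomial with all roots in the open left half-plane has only nonnegative minors
\cite{Asner,Kemperman}. Its $2\times2$ minors give $R_{k+2}R_{k-1}\le R_{k+1}R_k$ for
$1\le k\le m-2$. Thus, the ratios $R_k/R_{k-1}$ are non-increasing along odd $k$ and
along even $k$. The first two are at most $d$, so $R_k\le dR_{k-1}$ for all $k$.

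Consequently, there is a rooted tree with $R_k$ vertices at depth $k$ in which every
vertex has at most $d$ children. Orient it away from the root and apply
Lemma~\ref{lem:reset}. This proves the first claim.

For the second, set $R_{m+1}=0$. The non-leading coefficients of $(z-d)R(z)$ are
$R_k-dR_{k-1}\le0$, and the first of them is zero. So the companion matrix is a
nonnegative integer matrix with zero diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Let $0<\lambda<\Lambda$. By Lemma~\ref{lem:sharp-lower}, either $a\ge a_0$ or
$a\ge\lambda/(\rho+a_0+2C)$. This proves the first assertion, and shows that
$\liminf d\,a(d)\ge\Lambda$. On $n$ vertices, Lemma~\ref{lem:moments} gives
$\rho+a\le na$. So either $a\ge a_0$ or $na^2+2Ca\ge\lambda$, and hence
$\liminf n\,a^*(n)^2\ge\Lambda$.

Now let $\lambda>\Lambda$, and apply Lemma~\ref{lem:realize} to the polynomial from
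Proposition~\ref{prop:poly}. Both $a(d)$ and $a^*(m+1)$ are at most $(d+\sqrt d)/m$,
where $m=\lfloor d^2/\lambda\rfloor$. Thus, $\limsup d\,a(d)\le\lambda$. Given $n$,
take the largest $d$ with $m+1\le n$, and add isolated vertices. Then $m=(1-o(1))n$,
so $\limsup n\,a^*(n)^2\le\lambda$. Letting $\lambda$ decrease to $\Lambda$ finishes
the proof.
\end{proof}

Combining Lemma~\ref{lem:ctln} with Theorems~\ref{thm:order} and~\ref{thm:constant},
we obtain our result on threshold-linear networks.

\begin{corollary}\label{cor:ctln}
Consider CTLNs whose graph has $n$ vertices and uniform in-degree $n-1-d$, where
$d\ge1$.
\begin{enumerate}
\item If $1+\delta/\varepsilon\ge\min\big(2d+1,\,(n-1)/d\big)$, then none of them has a
stable fixed point with all neurons active.
\item If $1+\delta/\varepsilon<\frac1{96}\min(d,\,n/d)$, then one of them does.
\item With $n$ unrestricted, the supremum of the ratios $\delta/\varepsilon$ for which
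one of them does is $(1+o(1))\,d/\Lambda$ as $d\to\infty$.
\end{enumerate}
In particular, the supremum of the values of $q$ for which a non-clique of uniform
in-degree on $n$ vertices supports a stable fixed point is $\Theta(\sqrt n)$.
\end{corollary}

For the last statement, note that $q<\delta/\varepsilon$, and that $q$ tends to
$\delta/\varepsilon$ as $\varepsilon\to0$ with this ratio fixed. Legal parameters have
$\delta/\varepsilon>1$, so the first part contains the theorem of \cite{CGM19} for
in-degrees less than $n/2$. The three parts also hold for the public goods game, with
$\kappa$ in place of $1+\delta/\varepsilon$.

\section{Concluding Remarks}\label{sec:concl}

We have determined how close to the imaginary axis the left half of a digraph's
spectrum can lie. We end with some questions that our arguments do not answer.

\paragraph{The constant without parallel arcs}
For digraphs on $n$ vertices with a cycle, the minimum of $a(H)$ lies between
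$(1-o(1))\sqrt{\Lambda/n}$ and $(96+o(1))/\sqrt n$. The trees in
Lemma~\ref{lem:realize} are far too large to close this gap. Can the polynomials of
Proposition~\ref{prop:poly} be realized by $0$--$1$ matrices of order $(1+o(1))m$?

\paragraph{Irregular networks}
When the in-degrees of a CTLN differ, the term $(1-\varepsilon)J$ in $I-W$ no longer
splits off, and stability is not determined by the spectrum of $H$. The upper bounds
on $\delta/\varepsilon$ in Corollary~\ref{cor:ctln} make no claim about that case.

\paragraph{The trace problem}
Our construction uses totally positive algebraic integers of small trace, so it gives
no new numerical bound on $\Lambda$. By Theorem~\ref{thm:constant}, however, any other
sequence of digraphs with $\rho\to\infty$ and $\rho\,a(H)\le c$ would prove that
$\Lambda\le c$.

\begin{thebibliography}{99}

\bibitem{Asner}
B.~A. Asner, Jr.
On the total nonnegativity of the Hurwitz matrix.
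\emph{SIAM J. Appl. Math.}, 18, 1970.

\bibitem{BH}
M.~Boyle and D.~Handelman.
The spectra of nonnegative matrices via symbolic dynamics.
\emph{Ann. of Math.}, 133, 1991.

\bibitem{BKD}
Y.~Bramoull\'e, R.~Kranton, and M.~D'Amours.
Strategic interaction and networks.
\emph{American Economic Review}, 104, 2014.

\bibitem{CGM19}
C.~Curto, J.~Geneson, and K.~Morrison.
Fixed points of competitive threshold-linear networks.
\emph{Neural Computation}, 31, 2019.

\bibitem{CGM24}
C.~Curto, J.~Geneson, and K.~Morrison.
Stable fixed points of combinatorial threshold-linear networks.
\emph{Adv. in Appl. Math.}, 154, 2024.

\bibitem{Geneson}
J.~Geneson.
A six-neuron counterexample to the target-free clique conjecture.
arXiv:2607.21396, 2026.

\bibitem{Johnson}
C.~R. Johnson.
Row stochastic matrices similar to doubly stochastic matrices.
\emph{Linear and Multilinear Algebra}, 10, 1981.

\bibitem{Kemperman}
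J.~H.~B. Kemperman.
A Hurwitz matrix is totally positive.
\emph{SIAM J. Math. Anal.}, 13, 1982.

\bibitem{KOR}
K.~H. Kim, N.~S. Ormes, and F.~W. Roush.
The spectra of nonnegative integer matrices via formal power series.
\emph{J. Amer. Math. Soc.}, 13, 2000.

\bibitem{LS}
T.~J. Laffey and H.~\v{S}migoc.
Nonnegative realization of spectra having negative real parts.
\emph{Linear Algebra Appl.}, 416, 2006.

\bibitem{Liu}
W.~Liu.
Unbounded parameter thresholds for non-clique stable fixed points in combinatorial
threshold-linear networks.
arXiv:2612.00072, 2026.

\bibitem{LL}
R.~Loewy and D.~London.
A note on an inverse problem for nonnegative matrices.
\emph{Linear and Multilinear Algebra}, 6, 1978.

\bibitem{MDIC}
K.~Morrison, A.~Degeratu, V.~Itskov, and C.~Curto.
Diversity of emergent dynamics in competitive threshold-linear networks.
\emph{SIAM J. Appl. Dyn. Syst.}, 23, 2024.

\bibitem{OSS}
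B.~J. Orloski, N.~T. Sardari, and A.~Smith.
New lower bounds for the Schur--Siegel--Smyth trace problem.
\emph{Math. Comp.}, 94, 2025.

\bibitem{Robinson}
R.~M. Robinson.
Conjugate algebraic integers in real point sets.
\emph{Math. Z.}, 84, 1964.

\bibitem{Schur}
I.~Schur.
\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit
ganzzahligen Koeffizienten.
\emph{Math. Z.}, 1, 1918.

\bibitem{Smith}
A.~Smith.
Algebraic integers with conjugates in a prescribed distribution.
\emph{Ann. of Math.}, 200, 2024.

\bibitem{Smyth}
C.~J. Smyth.
The mean values of totally real algebraic integers.
\emph{Math. Comp.}, 42, 1984.

\bibitem{Superlog}
Super-logarithmic parameter thresholds for non-clique stable fixed points in
combinatorial threshold-linear networks.
arXiv:2612.31900, 2026.

\end{thebibliography}

\end{document}
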